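\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Mc}{\mathscr{M}^\circ}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\ham}{\mathfrak{H}}
\newcommand{\mM}{\mathfrak{M}}
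\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\PB}{P_{\B}}
\newcommand{\Pe}{P^{\eps}_{\B}}
\newcommand{\He}{\ham^{\eps}_{\B}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\title{A short route to the Peierls-Onsager substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cornean, Helffer and Purice on the
Peierls-Onsager substitution for an isolated family of Bloch levels of a periodic
elliptic pseudo-differential operator. As in their work, the gap is only local,
the Bloch bundle may be non-trivial, and the weak magnetic field need neither
decay nor vary slowly. The almost invariant projection and the effective magnetic
matrix both come from one partial isometry, which is controlled by one estimate on
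the magnetic flux through a triangle. The proof also improves the error in the
time evolution from $\eps+(1+|t|)^3\eps^2$ to $\eps+|t|\eps^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

An electron in a perfect crystal is described by a self-adjoint operator $H^\circ$
that commutes with the translations of a lattice $\Gamma\cong\Z^d$. The
Bloch-Floquet transform reduces $H^\circ$ to a family of operators with discrete
spectrum, whose eigenvalues $\lambda_k(\xi)$ are the \emph{Bloch levels}. An
external magnetic field generally destroys this reduction. If the field does not
decay, its vector potential is in general unbounded, and ordinary perturbation
theory does not apply however weak the field is.

\subsection{The substitution rule}

Suppose that finitely many levels are separated from the others at each
quasi-momentum $\xi$, although their range of energies may overlap that of the
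other levels. Such an \emph{isolated Bloch family} defines an invariant subspace,
on which $H^\circ$ acts as a lattice operator with hopping matrices
$\mm(\alpha-\beta)$. The rule of Peierls and Onsager predicts that a weak field
$B=dA$ changes these, to leading order, into
\[
\exp\Big(-i\int_{[\alpha,\beta]}A\Big)\,\mm(\alpha-\beta).
\]
To justify it one has to find an almost invariant subspace for the magnetic
Hamiltonian, identify the operator induced there with such a matrix, and compare
spectra and evolutions.

\subsection{Short account of earlier work}

Attaching a magnetic phase to each localized orbital is Luttinger's idea
\cite{Lu}. It was made rigorous for constant fields in \cite{HS,Ne91} and for
general bounded smooth fields in \cite{CIP}, assuming true spectral gaps and a
localized Wannier basis. Local gaps were treated for slowly varying fields in
\cite{PST}, and non-trivial bundles, in a related regime, in \cite{FT}. Parseval
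frames were introduced as a replacement for missing Wannier bases in \cite{Ku09}
and studied further in \cite{AK,CMM}.

Cornean, Helffer and Purice \cite{CHP} (see also their earlier paper \cite{CHPs})
proved the result without a global gap, a Wannier basis or slow variation. Theirs
is the only proof of this theorem known to us. More recently, Cornean, Peluso and
Thorn \cite{CPT} gave an elementary construction of subspaces that are invariant
to all orders, together with their Parseval frames. It concerns bounded operators
on $\Z^2$ in a constant field, and they leave the continuum case open.

\subsection{What is simplified here}

The proof in \cite{CHP} uses the Cotlar-Stein lemma, expansions of the magnetic
Moyal product, the magnetic Beals criterion, theorems on the continuity of
magnetic spectra, the symbols of functions of the Hamiltonian, and the
Helffer-Sj\"ostrand formula. We use none of these. We rely on the three standard
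facts in Appendix~\ref{A-facts} and on the following observations.

\begin{itemize}
\item Insertion of the Peierls phase is multiplicative up to order $\eps$ also for
kernels \emph{between the lattice and the continuum}. So a single rule transfers
to the magnetic case all the identities satisfied by the synthesis operator of the
frame.
\item The frame can be normalized \emph{on the lattice side}. Functional calculus
is then applied only to matrices, where there is no regularity to prove. The
estimates in $S^{-\infty}$ are inherited from the frame functions.
\item The Davis-Kahan argument and Duhamel's formula compare the two evolutions in
a few lines, and give a better bound.
\end{itemize}

The objects we construct are not new. For a given unperturbed frame, the magnetic
frame and the projection in Section~\ref{S-pert} are those of \cite{CHP}, and the
use of a Schur complement is also taken from there. The approximate
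multiplicativity of the Peierls phase underlies gauge covariant perturbation
theory \cite{Ne02} and appears for lattice operators in \cite{CPT}. The
normalization is L\"owdin's symmetric orthogonalization \cite{Lo}. Other borrowed
arguments are credited where they occur. Our contribution is the shorter proof and
the improved dependence on time.

\subsection{Plan of the paper}

Section~\ref{S-set} states the results and Section~\ref{S-frame} builds the
unperturbed frame. Section~\ref{S-pert} proves points 1 and 3 of
Theorem~\ref{T-I}, and Section~\ref{S-dyn} proves point 2. Section~\ref{S-const}
obtains, by the same method, the refinement of \cite{CHP} for fields close to a
constant one. Appendix~\ref{A-ex} shows that the margin left at the ends of the
energy window is necessary.

\section{Setting of the problem and the main results}\label{S-set}

\subsection{Notation and framework}

Let $\X=\R^d$ with $d\ge2$, $\Gamma=\Z^d$, $\T=\X/\Gamma$ and
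$\T_*=\R^d/2\pi\Z^d$. We put $\jap{x}=(1+|x|^2)^{1/2}$. The Sobolev spaces are
denoted by $\Hs^s$, the Schwartz space by $\mathscr S$, and the spectral
projections of a self-adjoint operator $H$ by $E_J(H)$. Scalar products are linear
in the second factor.

The class $S^p$ consists of the symbols with
$|\partial_x^a\partial_\xi^bF(x,\xi)|\le C_{ab}\jap{\xi}^{p-|b|}$, and
$S^{-\infty}=\bigcap_pS^p$. A symbol in $S^p$ is \emph{elliptic} if
$|F(x,\xi)|\ge C^{-1}\jap{\xi}^p$ for large $|\xi|$. Once an integer $n$ is fixed,
we write $\ell^2=\ell^2(\Gamma;\C^n)$. The Fr\'echet algebra $\Mc$ consists of the
operators on $\ell^2$ whose $n\times n$ blocks satisfy
$\sup_{\alpha,\beta}\jap{\alpha-\beta}^k|G_{\alpha\beta}|<\infty$ for all $k$.

A \emph{regular field} is a real closed 2-form $B$ whose coefficients are bounded
with all their derivatives. Its potentials $A$, with $dA=B$, are taken real and
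smooth, with every derivative polynomially bounded. The magnetic quantization
\cite{MP} is
\[
\Op^A(F)f(x)=(2\pi)^{-d}\iint e^{i\xi\cdot(x-z)}\Lambda^A(x,z)
F\big(\tfrac{x+z}2,\xi\big)f(z)\,dz\,d\xi,\qquad
\Lambda^A(x,z)=e^{-i\int_{[x,z]}A}.
\]
For $A=0$ this is the Weyl quantization $\Op(F)$.

\subsection{The periodic Hamiltonian and its isolated family}

\begin{hypothesis}\label{H-h}
The symbol $h\in S^p$, with $p>0$, is real, elliptic and $\Gamma$-periodic in $x$.
The closure $H^\circ$ of $\Op(h)$ satisfies $H^\circ\ge E_0>0$.
\end{hypothesis}

\begin{remark}
As in \cite{CHP}, this covers a background field with a smooth periodic potential
$A^\circ$. Indeed, away from the diagonal the kernel of $\Op(h)$ is smooth and
rapidly decaying. Near the diagonal $\Lambda^{A^\circ}$ has bounded derivatives,
and on it $\Lambda^{A^\circ}=1$. Hence $\Op^{A^\circ}(h)=\Op(h^\circ)$ with
$h^\circ$ real, periodic and $h^\circ-h\in S^{p-1}$. Comparing kernels gives
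$\Op^{A^\circ+A}(h)=\Op^A(h^\circ)$, so it suffices to replace $h$ by $h^\circ$.
\end{remark}

Let $\lambda_1(\xi)\le\lambda_2(\xi)\le\dots$ be the eigenvalues of the fibre
operator $H^\circ(\xi)$ (see Appendix~\ref{A-facts}), and let $\lambda_0=-\infty$.

\begin{hypothesis}\label{H-B}
For some $k_0\ge1$ and $N\ge0$ we have $\lambda_{k_0-1}<\lambda_{k_0}$ and
$\lambda_{k_0+N}<\lambda_{k_0+N+1}$ everywhere on $\T_*$, and
\[
E_-:=\sup\lambda_{k_0-1}\;<\;E_+:=\inf\lambda_{k_0+N+1}.
\]
\end{hypothesis}

We write $\B=\{\lambda_{k_0},\dots,\lambda_{k_0+N}\}$. Let $\PB(\xi)$ be the
spectral projection of $H^\circ(\xi)$ for these levels, and $\PB$ the projection
on $L^2(\X)$ with these fibres. It commutes with $H^\circ$, and
$H_\B:=H^\circ\PB$ is bounded. For $\delta>0$ we set
$J^\delta_\B=(E_-+2\delta,E_+-2\delta)$. This interval is non-empty for small
$\delta$, and is a half-line if $k_0=1$.

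\subsection{The perturbing field}

\begin{hypothesis}\label{H-field}
The perturbing field is $\eps B^\eps=\eps\,dA^\eps$, $\eps\in[0,1]$, where the
$B^\eps$ are regular fields with each derivative bounded uniformly in $\eps$.
\end{hypothesis}

We abbreviate $\Lambda^\eps=\Lambda^{\eps A^\eps}$ and
$\Op^\eps=\Op^{\eps A^\eps}$. The perturbed Hamiltonian $H^\eps$ is the closure of
$\Op^\eps(h)$. It is self-adjoint by \ref{F-sa}. Constants never depend on $\eps$.

\subsection{Statement of the results}

\begin{theorem}\label{T-I}
Assume Hypotheses \ref{H-h}, \ref{H-B} and \ref{H-field}. There exist $\eps_0>0$
and, for $\eps\in[0,\eps_0]$, orthogonal projections $\Pe$ with range in
$\Dom(H^\eps)$ such that the following statements hold.
\begin{enumerate}
\item We have $\PB=\Op(p_\B)$ and $\Pe=\Op^\eps(p_\B^\eps)$ with symbols in
$S^{-\infty}$. For every continuous semi-norm $\nu$ on $S^{-\infty}$,
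\[
\nu(p^\eps_\B-p_\B)\le C_\nu\,\eps,\qquad \big\|[H^\eps,\Pe]\big\|\le C\eps .
\]
\item Let $\He=\Pe H^\eps\Pe$, and let $\sigma(\He)$ be its spectrum in $\Ran\Pe$.
Then $\ham^0_\B=H_\B$. For each $\delta>0$ with $J^\delta_\B\neq\emptyset$ there
is $\eps_\delta\in(0,\eps_0]$ such that, for $\eps\le\eps_\delta$:
\begin{enumerate}[i.]
\item every point of $\sigma(\He)\cap J_\B^\delta$ is within
$C\delta^{-1}\eps^2$ of $\sigma(H^\eps)$, and every point of
$\sigma(H^\eps)\cap J_\B^\delta$ is within $C\delta^{-1}\eps^2$ of $\sigma(\He)$;
\item for all $t\in\R$ and $v\in\Ran E_{J^\delta_\B}(H^\eps)$,
\[
\big\|e^{-itH^\eps}v-e^{-it\He}v\big\|\le
C\delta^{-1}\big(\eps+|t|\eps^2\big)\|v\|.
\]
\end{enumerate}
\item There exist $n\in\{N+1,\dots,N+1+\lfloor d/2\rfloor\}$ and injective
$C^*$-algebra morphisms $\mM^\eps:\mathbb B(\Ran\Pe)\to\mathbb B(\ell^2)$ that
send $\He$ and $e^{-it\He}$ into $\Mc$ and have these properties:
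\begin{enumerate}[a.]
\item $\sigma(\He)=\sigma(\mM^\eps[\He])\setminus\{0\}$ and
$\mM^\eps[e^{-it\He}]=e^{-it\mM^\eps[\He]}\,\mM^\eps[\Pe]$;
\item there is a rapidly decaying sequence $\mm(\gamma)$ of $n\times n$ matrices,
independent of $\eps$, such that for every $k$
\[
\big|\mM^\eps[\He]_{\alpha\beta}-\Lambda^\eps(\alpha,\beta)\,\mm(\alpha-\beta)\big|
\le C_k\,\eps\,\jap{\alpha-\beta}^{-k}.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.18]{CHP}, with $|t|$ in place of $(1+|t|)^3$. In two
places we have corrected the printed statement to agree with the argument given
there.
\begin{enumerate}[(a)]
\item The printed statement admits $\delta=0$, whereas its proof assumes
$\delta>0$. For $\delta=0$ point 2.i is false; see Appendix~\ref{A-ex}.
\item Here, as in \cite{CHP}, the morphism has the form $T\mapsto U^*TU$ with $U$
a partial isometry. It does not send \emph{every} bounded operator into $\Mc$, and
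it need not be unital. This explains the target $\mathbb B(\ell^2)$ and the factor
$\mM^\eps[\Pe]$ in 3.a, which is already needed at $t=0$. Equivalently,
$\mM^\eps[e^{-it\He}-1]=e^{-it\mM^\eps[\He]}-1$.
\end{enumerate}
\end{remark}

The second result is \cite[Theorem 2.22]{CHP}.

\begin{theorem}\label{T-II}
Let the perturbing field be
$\eps(B^\bullet+cB^{\eps,c})=\eps\,d(A^\bullet+cA^{\eps,c})$, where $c\in[0,1]$,
$B^\bullet$ is constant, and the regular fields $B^{\eps,c}$ have each derivative
bounded uniformly in $(\eps,c)$. Let $\Lambda^{\eps,c}$ be the phase of
$\eps(A^\bullet+cA^{\eps,c})$. Then the objects in Theorem~\ref{T-I} can be
chosen, with constants uniform in $c$, so that in addition
\[
\big|\mM^{\eps,c}[\ham_\B^{\eps,c}]_{\alpha\beta}
-\Lambda^{\eps,c}(\alpha,\beta)\,\mm^\eps(\alpha-\beta)\big|
\le C_k\,c\,\eps\,\jap{\alpha-\beta}^{-k}\qquad\text{for every }k.
\]
The sequence $\mm^\eps$ does not depend on $c$, and
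$|\mm^\eps(\gamma)-\mm(\gamma)|\le C_k\eps\jap{\gamma}^{-k}$.
\end{theorem}

\section{A Parseval frame for the unperturbed family}\label{S-frame}

The next proposition is known \cite{Ku09,AK,CHP}. We include a proof, in which the
number of generators is reduced by the classical general position argument.

\begin{proposition}\label{P-frame}
There exist $n\in\{N+1,\dots,N+1+\lfloor d/2\rfloor\}$ and
$\psi_1,\dots,\psi_n\in\mathscr S$ such that the operator
\[
W:\ell^2\to L^2(\X),\qquad Wu=\sum_{\gamma,j}u_j(\gamma)\,\psi_j(\cdot-\gamma),
\]
satisfies $WW^*=\PB$. In particular $WW^*W=W$.
\end{proposition}

\begin{proof}
Locally in $\xi$, $\PB(\xi)$ is a Riesz integral over a fixed contour. By
\ref{F-bloch} it is smooth in $\xi$ as a map $\Hs^s(\T)\to\Hs^{s+p}(\T)$ for each
$s\geq0$. Being equal to all its powers, it is smooth as a map
$L^2(\T)\to\Hs^s(\T)$ for each $s$. Its ranges form a smooth Hermitian bundle
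$\mathfrak F$ of rank $N+1$ over $\T_*$, whose smooth sections are thus the
Bloch-Floquet transforms of Schwartz functions.

By compactness, finitely many smooth sections span every fibre. Taking scalar
products with them gives a smooth map $\iota:\mathfrak F\to\C^n$ that is linear
and injective on each fibre. Suppose $n>N+1+d/2$. The projectivization of
$\mathfrak F$ then has real dimension $d+2N<2n-2$, so by Sard's theorem its image
in $\C\mathbb P^{n-1}$ misses a point. Dividing $\C^n$ by the corresponding line
keeps $\iota$ injective on the fibres and lowers $n$ by one. We may therefore
assume $n\le N+1+d/2$.

Replace $\iota$ by $\iota(\iota^*\iota)^{-1/2}$, which is isometric on the fibres.
Let $\psi_j\in\mathscr S$ have the transform $\iota(\xi)^*e_j$, where $(e_j)$ is
the canonical basis of $\C^n$. Then $Wu$ has the transform
$\iota(\xi)^*\sum_\gamma e^{-i\xi\cdot\gamma}u(\gamma)$. Hence the fibre of $WW^*$
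is $\PB(\xi)$.
\end{proof}

By periodicity, the blocks of $W^*H^\circ W$ are $\mm(\alpha-\beta)$, where
\begin{equation}\label{F-m}
\mm(\gamma)_{jk}=\big(\psi_j(\cdot-\gamma),H^\circ\psi_k\big).
\end{equation}
This rapidly decaying sequence is the one in Theorem~\ref{T-I}. Its Fourier series
is $\iota(\xi)H^\circ(\xi)\iota(\xi)^*$, whose non-zero eigenvalues are the levels
in $\B$.

\section{The isolated family in a weak magnetic field}\label{S-pert}

\subsection{The Peierls phase is almost multiplicative}

Let $Y$ and $Y'$ each stand for $\X$ or $\Gamma$. To $\X$ we attach the space
$L^2(\X)$, and to $\Gamma$ the space $\ell^2$; integrals over $\Gamma$ are sums.
Let $\K(Y,Y')$ be the Fr\'echet space of the kernels on $Y\times Y'$, with matrix
values of the appropriate size, that satisfy
\[
\sup_{x,y}\,\jap{x-y}^k|\partial^aK(x,y)|<\infty\qquad\text{for all }k,a.
\]
Only the continuous variables are differentiated. We identify a kernel with its
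operator, and write $\K$ when $Y,Y'$ are clear. Thus $W\in\K(\X,\Gamma)$ and
$\K(\Gamma,\Gamma)=\Mc$. A partial Fourier transform shows that $\Op$ is a
topological isomorphism from $S^{-\infty}$ onto $\K(\X,\X)$.

\begin{definition}
For $K\in\K$, let $[K]_\eps$ be the operator with kernel
$\Lambda^\eps(x,y)K(x,y)$. We call $K$ its \emph{reduced kernel}. For a family of
operators $T$ and numbers $\eta\ge0$, both depending on $\eps$, we write
\begin{itemize}
\item $T=\Oc(\eta)$ if $T=\eta[R]_\eps$ with $R$ in a bounded subset of $\K$;
\item $T\sim K$ if $T=[K]_\eps+\Oc(\eps)$ with $K\in\K$ independent of $\eps$.
\end{itemize}
\end{definition}

Since $|\Lambda^\eps|=1$, Schur's test shows that $T=\Oc(\eta)$ implies
$\|T\|\le C\eta$. Note also that $[K]_\eps^*=[K^*]_\eps$, and that
$\Op^\eps(F)=[\Op(F)]_\eps$ for $F\in S^{-\infty}$.

Call a family of smooth functions $\omega$ on $\X^3$ \emph{tame} if
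\[
|\partial^a\omega(x,z,y)|\le C_a\jap{x-z}^{m_a}\jap{z-y}^{m_a}
\qquad\text{for all }a,
\]
with $C_a,m_a$ common to the whole family. By Stokes' theorem,
\begin{equation}\label{F-stokes}
\Lambda^\eps(x,z)\Lambda^\eps(z,y)=\Lambda^\eps(x,y)\,\Omega^\eps(x,z,y),
\qquad \Omega^\eps=e^{-i\eps\Phi^\eps},
\end{equation}
where $\Phi^\eps$ is the flux of $B^\eps$ through the triangle with vertices
$x,z,y$:
\[
\Phi^\eps=\sum_{j,k}(z-x)_j(y-z)_k\int_0^1\!\!\int_0^s
B^\eps_{jk}\big(x+s(z-x)+r(y-z)\big)\,dr\,ds .
\]
Each derivative of $\Phi^\eps$ is bounded by $C_a\jap{x-z}\jap{z-y}$. Putting
$\omega^\eps=-i\Phi^\eps\int_0^1e^{-is\eps\Phi^\eps}ds$, we obtain the only
information on the field that Theorem~\ref{T-I} requires:
\begin{equation}\label{F-tame}
\Omega^\eps=1+\eps\,\omega^\eps,\qquad\text{and the families }
\Omega^\eps,\ \omega^\eps\text{ are tame.}
\end{equation}

For $K\in\K(Y,Y')$, $L\in\K(Y',Y'')$ and $F\in S^p$, define
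\begin{align*}
(K\circ_\omega L)(x,y)&=\int_{Y'}\omega(x,z,y)K(x,z)L(z,y)\,dz,\\
F_{\omega,y}f(x)&=(2\pi)^{-d}\iint e^{i\xi\cdot(x-z)}\omega(x,z,y)
F\big(\tfrac{x+z}2,\xi\big)f(z)\,dz\,d\xi .
\end{align*}
When $Y'=\X$ we also set $(F\circ_\omega L)(\cdot,y)=F_{\omega,y}L(\cdot,y)$.
These expressions are linear in $\omega$. For $\omega=1$ they are $KL$, $\Op(F)f$
and $\Op(F)L$.

\begin{lemma}\label{L-tame}
Fix $F\in S^p$ and let $\omega$ range over a tame family.
\begin{enumerate}[(a)]
\item For all $k,s\ge0$ there are $k'$ and $C$ such that, for all $y\in\X$,
\[
\big\|\jap{\cdot-y}^kF_{\omega,y}f\big\|_{\Hs^s}\le
C\big\|\jap{\cdot-y}^{k'}f\big\|_{\Hs^{s+p}}.
\]
\item If $K$ and $L$ stay bounded in $\K$, so do $K\circ_\omega L$ and
$F\circ_\omega L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\jap{x-y}\le2\jap{x-z}\jap{z-y}$ throughout.

(a) The operator $\jap{\cdot-y}^kF_{\omega,y}\jap{\cdot-y}^{-k'}$ has the
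amplitude $\theta(x,z)F(\frac{x+z}2,\xi)$, where
$\theta=\jap{x-y}^k\omega(x,z,y)\jap{z-y}^{-k'}$. Let $r$ be the number of
derivatives required in \ref{F-cv}, let $m=\max_{|a|\le r}m_a\geq0$, and take
$k'=k+m$. The derivatives of $\theta$ up to order $r$ are then bounded by
$C\jap{x-z}^{2l}$, for an integer $l\geq k'/2$. Integration by parts in $\xi$
replaces the amplitude by $\theta\jap{x-z}^{-2l}(1-\Delta_\xi)^lF$. Now
\ref{F-cv} applies, uniformly in $y$ and $\omega$.

(b) For $K\circ_\omega L$, differentiate under the integral: the decay of $K$ and
$L$ absorbs every polynomial factor. For $F\circ_\omega L$, the decay and the
$x$-derivatives are controlled by (a) and the Sobolev embedding. A derivative in
$y$ falls on $L$ or on $\omega$, and produces terms of the same form.
\end{proof}

Put $\Lambda_y=\Lambda^\eps(\cdot,y)$. By \eqref{F-stokes}, for $f\in\mathscr S$,
\begin{equation}\label{F-gauge}
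\Op^\eps(F)(\Lambda_yf)=\Lambda_y\,F_{\Omega^\eps,y}f
=\Lambda_y\big(\Op(F)f+\eps\,F_{\omega^\eps,y}f\big),
\end{equation}
and therefore
\begin{equation}\label{F-prod}
[K]_\eps[L]_\eps=[K\circ_{\Omega^\eps}L]_\eps,\qquad
H^\eps[L]_\eps=[h\circ_{\Omega^\eps}L]_\eps .
\end{equation}
The last identity is first obtained on compactly supported vectors. Its right side
is bounded and $H^\eps$ is closed, so it holds everywhere and
$\Ran[L]_\eps\subset\Dom(H^\eps)$. Combining \eqref{F-tame}, \eqref{F-prod} and
Lemma~\ref{L-tame}(b) gives the following rules.

\begin{corollary}\label{C-rules}
Whenever the products make sense, $\Oc(\eta)\Oc(\eta')=\Oc(\eta\eta')$ and
$H^\eps\Oc(\eta)=\Oc(\eta)$. If $T\sim K$ and $S\sim L$, then
\[
T^*\sim K^*,\qquad TS\sim KL,\qquad H^\eps S\sim H^\circ L .
\]
\end{corollary}

\subsection{Two consequences of conjugation by plane waves}

Both proofs in this subsection start from the smooth version of the Combes-Thomas
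argument \cite{CT}. For an operator $T$ on $\ell^2$ or $L^2(\X)$ we write
$T_\xi=e^{-i\xi\cdot x}Te^{i\xi\cdot x}$, where $x$ is the position variable.

\begin{lemma}\label{L-holo}
Let $G$ range over a bounded set of self-adjoint elements of $\Mc$, with spectra
in a fixed compact set $\Sigma$. If $g$ is holomorphic near $\Sigma$, then $g(G)$
stays bounded in $\Mc$.
\end{lemma}

\begin{proof}
The blocks of $\partial_\xi^aG_\xi$ at $\xi=0$ are
$(i(\beta-\alpha))^aG_{\alpha\beta}$. By Schur's test, a set is bounded in $\Mc$
exactly when the maps $\xi\mapsto G_\xi$ are smooth in norm, with each derivative
bounded uniformly over the set. The formula
$\partial(G_\xi-z)^{-1}=-(G_\xi-z)^{-1}(\partial G_\xi)(G_\xi-z)^{-1}$ passes this
property to $(G-z)^{-1}$, uniformly for $z$ on a contour around $\Sigma$. Cauchy's
formula passes it to $g(G)$.
\end{proof}

The stability of gaps under magnetic perturbations is well known
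\cite{Ne86,AMP,CP}, as is the device of gluing resolvents written in local gauges.
Lemma~\ref{L-tame} gives a short proof of the version we need.

\begin{proposition}\label{P-gap}
Let $F\in S^p$ be real and elliptic, and let $T,T^\eps$ be the closures of
$\Op(F),\Op^\eps(F)$. Suppose that $T$ is bounded below, and that $I\subset\R$ is
bounded above and at positive distance from $\sigma(T)$. Then
$I\cap\sigma(T^\eps)=\emptyset$ for small $\eps$.
\end{proposition}

\begin{proof}
Let $\lambda\in I$ and $R=(T-\lambda)^{-1}$. All bounds below are uniform in
$\lambda$. Since $(1+|\mu|)/|\mu-\lambda|$ is bounded for
$(\mu,\lambda)\in\sigma(T)\times I$, the operator $R$ is bounded from $L^2$ to
$\Hs^p$. The symbol of $T_\xi$ is $F(x,\cdot+\xi)$, so $T_\xi:\Hs^p\to L^2$ is
smooth in $\xi$, and so is $R_\xi:L^2\to\Hs^p$. If $f$ is supported in the cell
$\gamma+[0,1)^d$, we differentiate
$e^{-i\xi\cdot(x-\gamma)}Rf=R_\xi\,e^{-i\xi\cdot(x-\gamma)}f$ at $\xi=0$ and get
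\begin{equation}\label{F-loc}
\|\jap{\cdot-\gamma}^kRf\|_{\Hs^p}\le C_k\|f\|\qquad\text{for every }k.
\end{equation}

Now let $f\in L^2$ have compact support, and let $f_\gamma$ be its restrictions to
the cells. Put $u_\gamma=R(\overline{\Lambda_\gamma}f_\gamma)$ and
$u=\sum_\gamma\Lambda_\gamma u_\gamma$. By \eqref{F-loc}, Lemma~\ref{L-tame}(a)
and the closedness of $T^\eps$, formula \eqref{F-gauge} extends to $u_\gamma$.
Thus $u\in\Dom(T^\eps)$ and
\[
(T^\eps-\lambda)u=f+\eps\sum_\gamma\Lambda_\gamma F_{\omega^\eps,\gamma}u_\gamma .
\]
Since $\sum_\gamma\jap{x-\gamma}^{-2d}$ is bounded, the Cauchy-Schwarz inequality
gives $\|\sum_\gamma w_\gamma\|^2\le C\sum_\gamma\|\jap{\cdot-\gamma}^dw_\gamma\|^2$
for any functions $w_\gamma$. With \eqref{F-loc} and Lemma~\ref{L-tame}(a), this
yields
\[
\|u\|\le C\|f\|,\qquad\|(T^\eps-\lambda)u-f\|\le C\eps\|f\|.
\]
Pairing with $v\in\Dom(T^\eps)$ and taking the supremum over $\|f\|=1$, we find
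$\|v\|\le C\|(T^\eps-\lambda)v\|+C\eps\|v\|$. As $T^\eps$ is self-adjoint,
$\lambda\notin\sigma(T^\eps)$ when $C\eps<1$.
\end{proof}

Taking $F=h$ and $I=(-\infty,E_0/2]$, we obtain
\begin{equation}\label{F-pos}
H^\eps\ge E_0/2\qquad\text{for small }\eps .
\end{equation}

\subsection{The magnetic frame as a partial isometry}

\begin{lemma}\label{L-polar}
Let $V:\ell^2\to L^2(\X)$ satisfy $V=\Oc(1)$ and $V-VV^*V=\Oc(\eta)$. If $\eta$ is
small enough, there is a partial isometry $U=V+\Oc(\eta)$.
\end{lemma}

\begin{proof}
The matrix $G=V^*V$ stays bounded in $\Mc$, and $G-G^2=V^*(V-VV^*V)$ has norm at
most $C\eta$. For small $\eta$, therefore,
$\sigma(G)\subset[0,\frac18]\cup[\frac78,\frac98]$. Let $\varphi(z)=0$ for
$\operatorname{Re}z<\frac12$ and $\varphi(z)=z^{-1/2}$ for
$\operatorname{Re}z>\frac12$, and put
\[
U=V\varphi(G).
\]
Then $U^*U=G\varphi(G)^2$ is a spectral projection of $G$, so $U$ is a partial
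isometry. The function $g(z)=(\varphi(z)-1)/(1-z)$ is holomorphic in both
half-planes, and
\[
U-V=V(1-G)g(G)=(V-VV^*V)\,g(G).
\]
Since $|\Lambda^\eps|=1$ and no derivatives are taken on $\Gamma$, being bounded
in $\Mc$ is the same as being $\Oc(1)$. Lemma~\ref{L-holo} thus gives
$g(G)=\Oc(1)$, and so $U-V=\Oc(\eta)$.
\end{proof}

We apply the lemma to $V=[W]_\eps$. By Corollary~\ref{C-rules},
$V-VV^*V\sim W-WW^*W=0$. Hence for small $\eps$ there is
\begin{equation}\label{F-U}
\text{a partial isometry }U:\ell^2\to L^2(\X)\ \text{ with }\ U\sim W .
\end{equation}
The columns of $U$ form a Parseval frame of its range. The rest of the proof of
Theorem~\ref{T-I} uses only \eqref{F-U}.

\subsection{The projection and the effective matrix}

Define
\[
\Pe=UU^*,\qquad \mM^\eps[T]=U^*TU .
\]

\begin{proof}[Proof of point 1 of Theorem \ref{T-I}]
By Lemma~\ref{L-tame}(b), $\PB=WW^*$ belongs to $\K(\X,\X)$. By
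Corollary~\ref{C-rules}, $\Pe\sim\PB$. These are the assertions on the symbols.
They also give $\Ran\Pe\subset\Dom(H^\eps)$, $P^0_\B=\PB$ and $\ham^0_\B=H_\B$.
Next, $H^\eps\Pe\sim H_\B$, and $H_\B$ is self-adjoint. So, on $\Dom(H^\eps)$,
\[
[H^\eps,\Pe]=H^\eps\Pe-(H^\eps\Pe)^*=\Oc(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of point 3 of Theorem \ref{T-I}]
The operator $U$ is unitary from $(\ker U)^\perp$ onto $\Ran\Pe$. Hence
$\mM^\eps[T]$ is the direct sum of a unitary copy of $T$ and of the zero operator
on $\ker U$. This shows that $\mM^\eps$ is an injective morphism. It also gives
3.a, because $0\notin\sigma(\He)$ by \eqref{F-pos}. By Corollary~\ref{C-rules},
\[
\mM^\eps[\He]=U^*H^\eps U\sim W^*H^\circ W ,
\]
which is 3.b in view of \eqref{F-m}. In particular $\mM^\eps[\He]\in\Mc$. Finally
$\mM^\eps[\Pe]=U^*U\in\Mc$, so $\mM^\eps[e^{-it\He}]\in\Mc$ by 3.a and
Lemma~\ref{L-holo}.
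\end{proof}

\section{Spectrum and dynamics in the energy window}\label{S-dyn}

\subsection{An estimate for block operators}

Let $H$ be self-adjoint and bounded below, and let $\Pi$ be an orthogonal
projection with range in $\Dom(H)$. Then $H\Pi$ is bounded. Put $\Pi^\perp=1-\Pi$
and $Z=\Pi^\perp H\Pi$. The self-adjoint operator $H-Z-Z^*$ commutes with $\Pi$,
so
\[
H=\begin{pmatrix}\ham&Z^*\\ Z&D\end{pmatrix}
\]
with $\ham$ bounded and self-adjoint in $\Ran\Pi$, and $D$ self-adjoint in
$\Ran\Pi^\perp$.

Part (a) below is the usual Schur complement argument. The first step in (b) is
the $\sin\theta$ theorem of Davis and Kahan \cite{DK}. For related bounds, linear
in time, under a global gap, see \cite{GYSH}.

\begin{lemma}\label{L-block}
Let $J$ be an interval, bounded above, with $\dist(J,\sigma(D))\ge\delta>0$. Put
$\kappa=\|Z\|$.
\begin{enumerate}[(a)]
\item If $\lambda\in J$ belongs to one of the sets $\sigma(H)$, $\sigma(\ham)$,
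then its distance to the other is at most $\kappa^2/\delta$.
\item For $v\in\Ran E_J(H)$ and $t\in\R$,
\[
\|e^{-itH}v-e^{-it\Pi H\Pi}v\|\le\delta^{-1}\big(2\kappa+|t|\kappa^2\big)\|v\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $R=(D-\lambda)^{-1}$, so that $\|Z^*RZ\|\le\kappa^2/\delta$. For
$u\in\Ran\Pi$ we have
\begin{equation}\label{F-schur}
(H-\lambda)(u-RZu)=(\ham-\lambda-Z^*RZ)u,\qquad\|u-RZu\|\ge\|u\|.
\end{equation}
If $\lambda\in\sigma(\ham)$, applying this to approximate eigenvectors of $\ham$
gives $\dist(\lambda,\sigma(H))\le\kappa^2/\delta$. Suppose instead that
$\dist(\lambda,\sigma(\ham))>\kappa^2/\delta$. Then $\ham-\lambda-Z^*RZ$ is
invertible, so the range of $H-\lambda$ contains $\Ran\Pi$ by \eqref{F-schur}. It
also contains $(H-\lambda)Rw=w+Z^*Rw$ for every $w\in\Ran\Pi^\perp$. Thus the
self-adjoint operator $H-\lambda$ is onto, and $\lambda\notin\sigma(H)$.

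(b) We may assume $E:=E_J(H)\ne0$. Let $[\mu-r,\mu+r]$ be the closed convex hull
of the bounded set $J\cap\sigma(H)$. Then $\|(H-\mu)E\|\le r$ and
$\dist(\mu,\sigma(D))\ge r+\delta$. The identity
\[
(D-\mu)\,\Pi^\perp E=\Pi^\perp E\,(H-\mu)E-ZE
\]
gives $(r+\delta)\|\Pi^\perp E\|\le r\|\Pi^\perp E\|+\kappa$, that is,
$\|\Pi^\perp E\|\le\kappa/\delta$.

Let $\|v\|=1$. The vector $v_t=e^{-itH}v$ stays in $\Ran E$, so
$\|\Pi^\perp v_t\|\le\kappa/\delta$ for all $t$. Moreover
$i\partial_t\Pi v_t=\ham\,\Pi v_t+Z^*\Pi^\perp v_t$, and Duhamel's formula gives
\[
\|\Pi v_t-e^{-it\ham}\Pi v\|\le|t|\kappa^2/\delta .
\]
Since $e^{-it\Pi H\Pi}v=e^{-it\ham}\Pi v+\Pi^\perp v$, it remains to add
$\|\Pi^\perp v_t\|+\|\Pi^\perp v\|\le2\kappa/\delta$.
\end{proof}

\subsection{End of the proof of the main theorem}

\begin{proof}[Proof of point 2 of Theorem \ref{T-I}]
Take $H=H^\eps$, which is bounded below by \eqref{F-pos}, and $\Pi=\Pe$. Point 1
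gives $\kappa\le C\eps$. It remains to locate $\sigma(D)$.

Adding $E_+\PB$ to $H^\circ$ lifts the levels in $\B$ above $E_+$, since they are
positive, and leaves the other levels unchanged. Hence $H^\circ+E_+\PB$ has no
spectrum in $(E_-,E_+)$. Its symbol $h+E_+p_\B$ is real and elliptic. By
Proposition~\ref{P-gap}, for small $\eps$ the operator $H^\eps+E_+[\PB]_\eps$ has
no spectrum in $(E_-+\delta/2,E_+-\delta/2)$.

Since $\Pe\sim\PB$ and $\kappa\le C\eps$, this operator differs from
$(\He+E_+)\oplus D$ by a self-adjoint operator of norm at most $C\eps$. So for
$\eps\le\eps_\delta$ the spectrum of $D$ avoids $(E_-+\delta,E_+-\delta)$. Thus
$\dist(J^\delta_\B,\sigma(D))\ge\delta$, and Lemma~\ref{L-block} gives 2.i and
2.ii.
\end{proof}

\section{Fields that fluctuate around a constant one}\label{S-const}

\begin{proof}[Proof of Theorem \ref{T-II}]
All the preceding estimates are uniform in $c$. Call a kernel \emph{periodic} if
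$K(x+\gamma,y+\gamma)=K(x,y)$ for all $\gamma\in\Gamma$.

Let first $c=0$. Then $\Omega^{\eps,0}$ is invariant under simultaneous
translation of its arguments, so the operations in \eqref{F-prod} preserve
periodicity of reduced kernels. In Lemma~\ref{L-polar}, $\varphi(G)$ is a norm
limit of polynomials in $G$, so its reduced kernel is periodic too. Hence the
partial isometry \eqref{F-U} is $U=[K^\eps]_{\eps,0}$ with $K^\eps$ periodic. The
reduced kernel of $U^*H^{\eps,0}U$ is then of the form $\mm^\eps(\alpha-\beta)$,
and point 3.b gives the estimate on $\mm^\eps-\mm$.

For general $c$, put $V=[K^\eps]_{\eps,c}$. As in \eqref{F-tame},
$\Omega^{\eps,c}-\Omega^{\eps,0}$ is $c\eps$ times a tame family. By
Lemma~\ref{L-tame}(b), replacing $\Omega^{\eps,0}$ by $\Omega^{\eps,c}$ in the
products \eqref{F-prod} changes their reduced kernels by $c\eps$ times a bounded
family. Since $U=UU^*U$, it follows that
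\[
V-VV^*V=\Oc(c\eps),\qquad
V^*H^{\eps,c}V=\big[\mm^\eps(\alpha-\beta)\big]_{\eps,c}+\Oc(c\eps).
\]
Lemma~\ref{L-polar} provides a partial isometry $U^{\eps,c}=V+\Oc(c\eps)$. It
satisfies \eqref{F-U}, so Theorem~\ref{T-I} holds with this choice. Finally
$(U^{\eps,c})^*H^{\eps,c}U^{\eps,c}=V^*H^{\eps,c}V+\Oc(c\eps)$ by
Corollary~\ref{C-rules}.
\end{proof}

\appendix

\section{The standard facts that are used}\label{A-facts}

Only the first fact involves a magnetic field, and it says nothing about the
dependence on that field.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F-sa} \emph{Self-adjointness} \cite{IMP}. Let $dA$ be a regular field
and let $F\in S^p$, $p>0$, be real and elliptic. Then $\Op^A(F)$ maps $\mathscr S$
continuously into itself and is essentially self-adjoint on it. For $A=0$ the
closure has domain $\Hs^p$.

\item\label{F-cv} \emph{Sobolev continuity} \cite[Chapters 2 and 3]{Kg}. Given
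$s,p\in\R$, there are $r$ and $C$ with the following property. If an amplitude
$q(x,z,\xi)$ of order $p$ satisfies
$|\partial_{x,z}^a\partial_\xi^bq|\le\jap{\xi}^{p-|b|}$ for $|a|+|b|\le r$, then
\[
f\mapsto\iint e^{i\xi\cdot(x-z)}q(x,z,\xi)f(z)\,dz\,d\xi
\]
has norm at most $C$ from $\Hs^{s+p}$ to $\Hs^s$. Higher derivatives may grow
polynomially in $(x,z)$, as one sees by a cut-off in these variables.

\item\label{F-bloch} \emph{Bloch-Floquet theory} \cite{Ku16,CHPf}. The transform
\[
\widehat f(\xi,x)=\sum_{\gamma\in\Gamma}e^{-i\xi\cdot(x+\gamma)}f(x+\gamma)
\]
is unitary from $L^2(\X)$ onto the $L^2(\T)$-valued functions of $\xi$ that are
square integrable over a cell (with normalized measure) and satisfy
$\widehat f(\xi+\gamma^*)=e^{-i\gamma^*\cdot x}\widehat f(\xi)$ for
$\gamma^*\in2\pi\Z^d$. It maps $\mathscr S$ onto those that are smooth in
$(\xi,x)$. The fibre $H^\circ(\xi)$ is $\Op(h(x,\cdot+\xi))$ acting on periodic
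functions. It is self-adjoint with compact resolvent. For $s\ge0$ it depends
smoothly on $\xi$ as a map $\Hs^{s+p}(\T)\to\Hs^s(\T)$, and $H^\circ(\xi)-z$ is an
isomorphism of these spaces when $z\notin\sigma(H^\circ(\xi))$.
\end{enumerate}

\section{The margin in the energy window is necessary}\label{A-ex}

This example is not used in the proofs. Let $d=2$. Choose normalized smooth
functions $\phi_1,\phi_2$ with disjoint compact supports in
$(-\frac12,\frac12)^2$, where $\phi_2=(x_1+ix_2)\rho(|x|^2)$. Let $P_j$ project
onto the closed span of the lattice translates of $\phi_j$, and set
\[
\Pi=1-P_1-P_2,\qquad H^\circ=P_1+2P_2+\Pi(3-\Delta)\Pi .
\]
This operator differs from $3-\Delta$ by a periodic element of $\K(\X,\X)$. Its
levels are $\lambda_1=1$, $\lambda_2=2$ and $\lambda_k\ge3$ for $k\geq 3$. Our
hypotheses hold with $\B=\{\lambda_1\}$ and $(E_-,E_+)=(-\infty,2)$.

Take $A^\eps=\frac12(x_1dx_2-x_2dx_1)$, so that
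$\Lambda^\eps(x,z)=e^{-i\eps(x_1z_2-x_2z_1)/2}$. Expanding this phase and using
Lemma~\ref{L-tame}(a) with $y=0$, we get in $L^2$
\[
(H^\eps-2)\phi_2=-\tfrac{i\eps}2\,(x_1H^\circ x_2-x_2H^\circ x_1)\phi_2+O(\eps^2).
\]
By parity and the choice of supports, $x_j\phi_2\in\Ran\Pi$. Therefore
\[
\big(\phi_2,(H^\eps-2)\phi_2\big)
=i\eps\big(\phi_2,(x_1\partial_2-x_2\partial_1)\phi_2\big)+O(\eps^2)
=-\eps+O(\eps^2),
\]
and so
$\big((H^\eps-\frac32)\phi_2,(H^\eps-2)\phi_2\big)=-\eps/2+O(\eps^2)$. This is
negative for small $\eps>0$, so $H^\eps$ has spectrum in $(\frac32,2)$.

On the other hand, any projections as in point 1 of Theorem~\ref{T-I} satisfy
$\Pe\sim P_1$, hence $\Pe(H^\eps-1)\Pe=\Oc(\eps)$. So $\sigma(\He)$ lies within
$C\eps$ of $1$, and point 2.i fails on the full interval $(E_-,E_+)$.

\end{document}
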